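\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{note}[theorem]{Note}

\def\Proof{\noindent{\it Proof -- }}
\def\K{{\mathbb K}}
\def\A{{\mathcal A}}
\def\H{{\mathcal H}}
\def\P{{\bf P}}
\def\Q{{\bf Q}}
\def\F{{\bf F}}
\def\Tam{{\rm Tam}}
\def\pack{{\rm pack}}
\def\mPBT{{}^m{\bf PBT}}
\def\mFQSym{{}^m{\bf FQSym}}
\def\<{\langle}
\def\>{\rangle}

\begin{document}
\title[Hopf algebras of framing lattices]{Hopf algebras of $\nu$-Tamari
lattices, rectangular tableaux, and framing lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Novelli and Thibon have constructed a Hopf algebra on $(m+1)$-ary trees in which
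products are intervals of the $m$-Tamari lattices. We extend their theorem to
the $\nu$-Tamari lattices of the powers of an arbitrary path $\nu$, and further
to the framing lattices of all graphs obtained by chaining framed graphs. Both
the product and the coproduct are given by intervals.

These Hopf algebras are always free. A condition on one path of the graph makes
them cofree and self-dual over every field. For copies of one graph chained by
single edges, this condition is also necessary. In particular, there are
self-dual Hopf algebras on the rational Tamari lattices of every slope, and on
the Grassmann-Tamari lattices, whose dimensions count rectangular standard
tableaux.
\end{abstract}

\maketitle
{\footnotesize\tableofcontents}

\section{Introduction}

In the Loday-Ronco Hopf algebra, multiplying two planar binary trees amounts to
summing an interval of the Tamari lattice \cite{LR1,LR2}. Novelli and Thibon
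\cite{NT} have proved that the $m$-Tamari lattices play the same role for a Hopf
algebra $\mPBT$ of $(m+1)$-ary trees, obtained from the sylvester congruence
\cite{HNT} on words in which each letter occurs $m$ times.

The $m$-Tamari lattices are now known to belong to much larger families. There
is a lattice $\Tam(\nu)$ for each path $\nu$ with steps $N$ and $E$ \cite{PRV},
the $m$-Tamari lattices being the $\Tam((NE^m)^n)$. The $\Tam(\nu)$ are in turn
examples of framing lattices \cite{vBC,BS,GHY}, which come from triangulations
of flow polytopes, and which include the weak order on multipermutations, the
Dyck lattices and the Grassmann-Tamari lattices. One would like to know how far
the theorem of \cite{NT} extends.

Some extensions are known. Operads related to the $m$-Tamari lattices appear in
\cite{Nov,LPR}. Quotients of the weak order yield many Hopf algebras
\cite{Rea,Pil}, and plane trees of arbitrary arities are treated in
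\cite{BGLPV}. The closest work is that of Bergeron, Ceballos and Pilaud
\cite{BCP}, who derive from pipe dreams a Hopf algebra on $\nu$-trees. There,
$\nu$ is a Dyck path, so that the sequences $\Tam(\nu^n)$ which arise have slope
one.

We prove the theorem for all sequences of framing lattices obtained by chaining
framed graphs, which we call tiles, along any number of edges. The product of
two basis elements is the sum of an interval, and the coproduct is a sum of
tensor products of such sums (Theorem~\ref{th:main}). The coproduct depends on a
set $\Gamma$ of edges subject to three conditions. The empty set is always
allowed but gives a cocommutative Hopf algebra, so the interest lies in the
other choices. When $\Gamma$ contains what we call a spine, the Hopf algebra is
cofree and self-dual over every field (Theorem~\ref{th:spine}). For one tile
chained by single edges, the converse holds (Theorem~\ref{th:iff}).

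For the lattices $\Tam(\nu^n)$, this gives a Hopf algebra for every $\nu$. It is
self-dual over all fields exactly when $\nu$ begins with $N$ and ends with $E$,
which covers all rational slopes, and it is $\mPBT$ for $\nu=N^mE$. A tile with
several rows gives a self-dual Hopf algebra on the Grassmann-Tamari lattices.

Section~\ref{sec:rout} describes framing lattices by words travelling in a
graph, and contains the lemma from which all our intervals are obtained. The
Hopf algebras are constructed in Section~\ref{sec:hopf}, by means of an
operation of superposition which replaces the concatenation of words. Their
structure is determined in Section~\ref{sec:dual}, where we rely on Foissy's
theorem on bidendriform bialgebras \cite{Foi}. The special cases are worked out
in Section~\ref{sec:ex}.

\section{Routings of framed graphs}\label{sec:rout}

\subsection{Definitions}

A \emph{framed graph} $G$ is a finite directed multigraph without oriented
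cycles, with a total order on the incoming edges and a total order on the
outgoing edges of each vertex. We allow an edge to lack its tail or its head,
but not both. Each vertex is required to have at least one incoming and one
outgoing edge.

Let $v$ be a vertex, with incoming edges $e_0<\dots<e_r$ and outgoing edges
$f_0<\dots<f_s$. We introduce $r$ letters $p_1,\dots,p_r$, called the
\emph{particles born at $v$}, and we say that $p_i$ is just above $e_{i-1}$ and
just below $e_i$.

\begin{definition}
A \emph{routing} of $G$ assigns to each edge $e$ a word $W(e)$ in the particles,
empty if $e$ has no tail, in such a way that at each vertex
\begin{equation}\label{eq:rout}
W(e_0)\,p_1\,W(e_1)\cdots p_r\,W(e_r)=W(f_0)\,W(f_1)\cdots W(f_s).
\end{equation}
The word \eqref{eq:rout} is denoted by $W(v)$.
\end{definition}

Up to notation, these are the saturated permutation flows of \cite{GHY}. One
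builds a routing by visiting the vertices in a topological order, and cutting
each $W(v)$ into $s+1$ possibly empty factors.

In a routing $x$, the edges carrying a particle $p$ form a path $x(p)$, its
\emph{itinerary}, which ends with a headless edge. A family of itineraries comes
from a routing iff, at each vertex $v$, the prescribed outgoing edges increase
weakly along $W(v)$. The relative order of two particles in $W(v)$ depends only
on their itineraries up to $v$, since it is decided by the framing at the vertex
where they last came together.

Two paths issued from the same vertex are compared lexicographically, by the
first edges on which they differ. Let $L(G)$ be the set of routings, ordered by
\begin{equation}
x\le y\quad\Longleftrightarrow\quad x(p)\le y(p)\ \text{ for all particles }p.
\end{equation}

\subsection{Cylinders}

Let $x$ be a routing, and choose for each $p$ an initial segment $\pi_p$ of
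$x(p)$, possibly empty. The set of routings $y$ such that $y(p)$ begins with
$\pi_p$ for all $p$ will be called a \emph{cylinder}.

\begin{lemma}\label{lem:cyl}
Every cylinder is an interval of $L(G)$.
\end{lemma}

\Proof
The paths beginning with $\pi_p$ form a lexicographic interval, so that a
cylinder is order-convex. By symmetry, it is enough to construct its least
element $b$. We do this vertex by vertex.

Call a particle \emph{bound} at $v$ if $\pi_p$ contains an edge leaving $v$.
Bound particles have the same past as in $x$, hence the same relative order, so
their prescribed edges increase weakly along $W(v)$. Send each other particle of
$W(v)$ on the same edge as the nearest bound particle on its left, or on $f_0$
if there is none. This defines an element $b$ of the cylinder.

Let $y$ be in the cylinder, and suppose that $b(p)$ and $y(p)$ first differ when
leaving $v$. Then $p$ is not bound at $v$. If $b$ sends $p$ on $f_0$, we have
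$b(p)<y(p)$. Otherwise, $b$ sends it with a bound particle $q$ on its left. Both
$p$ and $q$ have the same past in $y$ as in $b$. So $q$ is still on the left of
$p$ in $y$, and it takes the same edge as in $b$. Again $b(p)<y(p)$.
\qed

\subsection{Framing lattices}

A \emph{route} is a path from a tailless edge to a headless edge. A route $R$
\emph{overtakes} $R'$ if they have a common subpath, possibly reduced to a
vertex, which $R$ enters by a lower edge than $R'$ and leaves by a higher edge.
A \emph{clique} is a set of routes none of which overtakes another. The
following facts are known. (The usual setting is recovered by attaching the
dangling edges to a source and a sink.)
\begin{itemize}
\item[(a)] All maximal cliques have $|E(G)|-|V(G)|$ elements \cite{DKK}.
\item[(b)] They are equinumerous with the nonnegative integer functions on the
edges which vanish on tailless edges, and whose outflow exceeds their inflow by
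${\rm indeg}(v)-1$ at each vertex $v$ \cite{MMS}.
\item[(c)] They form a lattice, the \emph{framing lattice} of $G$, in which (up
to reversal of the order) $C\le C'$ iff no route of $C$ overtakes a route of
$C'$ \cite{vBC}.
\end{itemize}
A componentwise description of this lattice has been announced in \cite{BC}. The
following one is adapted to our purpose.

\begin{proposition}
The poset $L(G)$ is the framing lattice of $G$.
\end{proposition}

\Proof
A word of length $n$ has $n+1$ slots, before, between and after its letters. In
\eqref{eq:rout}, a slot of $W(f_j)$ is a slot of $W(v)$, which is a slot of
exactly one $W(e_i)$. Thus, each slot on a headless edge can be traced back
along a route. Let $C(x)$ be the set of these routes. Two slots of the same word
are separated by a particle, and they part at the latest where it is born. Hence
$C(x)$ has one route for each particle and one for each headless edge, that is,
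$|E(G)|-|V(G)|$ routes.

Let $p$ be born at $v$. A route of $C(x)$ entering $v$ below $p$ stays on the
left of $p$ as long as they travel together, so its continuation from $v$ is at
most $x(p)$. There is equality for the route of the slot immediately to the left
of $p$. The same holds above $p$, with the inequality reversed. It follows that
some route of $C(x)$ overtakes some route of $C(y)$ iff $x(p)>y(p)$ for some
$p$.

Taking $y=x$, we see that $C(x)$ is a clique, which is maximal by (a). We see
also that $x\mapsto C(x)$ is injective. A routing is determined by the lengths
of its words, and these are exactly the functions in (b). So the map is
bijective, and it is an isomorphism by (c).
\qed

\subsection{The $\nu$-Tamari lattices}\label{sec:nu}

The elements of $\Tam(\nu)$ are the paths weakly above $\nu$ with the same
endpoints. The \emph{distance} of a point is the number of east steps which can
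be made from it without crossing $\nu$. A cover relation takes an east step
followed by a north step, and exchanges it with the shortest nonempty subsequent
subpath whose two ends have the same distance \cite{PRV}.

Let $G_\nu$ be a directed line, with dangling first and last edges, having one
vertex for each step of $\nu$. Add a headless outgoing edge to each vertex $N$
and a tailless incoming edge to each vertex $E$, the added edges being lower
than those of the line. A routing is then the history of a stack: $E$ pushes a
new particle, and $N$ pops any number of particles. Itineraries are compared by
their exit times, the end of the line counting as the last time. The next result
is a form of the known descriptions \cite{CPS,BGMY}. We prove it to fix the
conventions.

\begin{proposition}\label{prop:nu}
The lattice $L(G_\nu)$ is isomorphic to $\Tam(\nu)$.
\end{proposition}

\Proof
Encode a routing by the path having, just before its $j$th north step, as many
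east steps as there are particles popped by the $j$th $N$. This is a bijection
onto the paths above $\nu$, and distances are sizes of the stack. A cover
relation takes the deepest particle popped by some $N$, and keeps it until the
next time at which all the particles above it are gone. So it increases the
routing.

Conversely, let $x<y$, and let $p$ leave strictly earlier in $x$ than in $y$.
The deepest particle popped together with $p$ in $x$ also lies under $p$ in $y$.
It has therefore the same property, and we may assume that it is $p$. When $p$
leaves in $y$, all the particles pushed since $p$ are gone in $y$, hence also in
$x$. So the cover relation which delays $p$ in $x$ gives a routing $x'\le y$,
and we conclude by induction.
\qed

\section{Hopf algebras from tiles}\label{sec:hopf}

\subsection{Tiles and links}

Fix a set of $k$ labels, each declared either rightward or leftward. A
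\emph{tile} of width $k$ is a framed graph in which $2k$ dangling edges are
distinguished, a \emph{left port} and a \emph{right port} for each label. For a
rightward label, the left port is tailless and the right port is headless. For a
leftward label, it is the opposite.

Let $\A$ be an alphabet of tiles. Each tile has a positive degree, equal to $1$
unless otherwise stated, and there are finitely many tiles of each degree. For a
word $w=a_1\cdots a_n$, let $G_w$ be obtained by merging each right port of
$a_t$ with the left port of $a_{t+1}$ having the same label. We assume that the
$G_w$ have no oriented cycles, which is automatic if all labels are rightward.
The merged edges are called \emph{links}, and the $k$ links between two
consecutive tiles form a \emph{gap}. We write $L(w)=L(G_w)$. For the empty word,
this is a single point.

A path is \emph{low} if it enters and leaves each of its inner vertices by the
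lowest edges, and \emph{high} if it does so by the highest edges. Given a set
$\Gamma$ of labels, call a link \emph{open} if its label is in $\Gamma$, and
\emph{closed} otherwise.

\begin{definition}
The set $\Gamma$ is \emph{admissible} if, in every $G_w$,
\begin{itemize}
\item[(A1)] on a high path starting with an open link, all links have the same
label;
\item[(A2)] on a low path starting with an open link, the first link with
another label, if any, is closed;
\item[(A3)] a low path starting with a closed link crosses each gap for the
first time by a closed link.
\end{itemize}
\end{definition}

The empty set is always admissible. In width one, we take the label to be
rightward and to belong to $\Gamma$, and the three conditions are then trivial.
From now on, an admissible $\Gamma$ is fixed.

\subsection{Restriction}

Let $z\in L(w)$, and let $I$ be an interval of positions in $w$. Keep only the
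particles born in $I$, and stop each of them when it first leaves $I$. This
erases letters from the words of $z$ and preserves \eqref{eq:rout}. We obtain a
routing $z|_I$ of the corresponding factor of $w$. Clearly $(z|_I)|_J=z|_J$ for
$J\subseteq I$.

\subsection{Superposition}

Let $c$ be a colouring of the positions of $w$ by a finite totally ordered set.
For each colour $\ell$, let $w_\ell$ be the subword formed by the tiles of
colour $\ell$, and let $x_\ell\in L(w_\ell)$. We define a routing
$z=\<(x_\ell)\>_c$ of $G_w$, in which, informally, the tiles of smaller colours
are placed far below the others.

Each particle $p$ has the colour $\ell$ of its native tile, and is born
\emph{active}. It moves according to three rules.
\begin{itemize}
\item[(R1)] In a tile of colour $\ell$, the active particle $p$ takes the edges
prescribed by $x_\ell(p)$. It \emph{sinks} in a tile of greater colour, and
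\emph{rises} in a tile of smaller colour.
\item[(R2)] If the active particle $p$ arrives on a closed link whose two tiles
are not both of colour $\ell$, it ceases to be active and becomes \emph{lost}. A
lost particle sinks in all tiles.
\item[(R3)] A sinking particle which enters a vertex by the lowest edge leaves
it by the lowest edge. If it enters by another edge, it is \emph{captured} by
the particle $q$ born just below this edge, and the rest of its itinerary is
$z(q)$. The same holds for a rising particle, with ``highest'' and ``just
above''.
\end{itemize}

A captured particle is neither active nor lost. Its captor is born at a later
vertex, so that the recursion in (R3) is well founded.

Let us check that (R1) makes sense. A particle which remains active when
entering a tile of another colour does so by an open link, and then follows a
low or a high path. By (A1) and (A2), if it is still active in the next tile, it
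has crossed the present one by links with the same label. So it reaches the next
tile of its own colour by the port used by $x_\ell(p)$. In the meantime, we
regard it as waiting on the corresponding edge of $G_{w_\ell}$.

\begin{lemma}
The itineraries $z(p)$ form a routing.
\end{lemma}

\Proof
At any point of its itinerary, an uncaptured particle is its own \emph{leader},
and a captured particle has the same leader as its captor. The \emph{level} of a
particle is $-\infty$ if its leader is lost, and the colour of its leader
otherwise. We prove by induction along a topological order that levels increase
weakly along each word, and that the leaders of the particles of a given level
$\ell\ne-\infty$ appear, with repetitions, in the order they have in $x_\ell$.

Let $v$ be a vertex in a tile of colour $\ell$, with the notation of
\eqref{eq:rout}. The particles of level less than $\ell$ form a prefix of
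$W(e_i)$, and they get the leader $p_i$ if $i>0$. Those of level greater than
$\ell$ form a suffix, and they get the leader $p_{i+1}$ if $i<r$. After these
captures, $W(v)$ consists of three factors: particles of smaller level coming
from $e_0$, particles of level $\ell$ in the order of $x_\ell$, and particles of
greater level coming from $e_r$. The first factor goes to $f_0$, the second one
is distributed as in $x_\ell$, and the third one goes to $f_s$. So the outgoing
edges increase weakly, and their words have the required property.

The only other changes of level occur on closed links. By (A1), a closed link
leaving a tile of colour $\ell$ carries no particle of level greater than
$\ell$. On this link, (R2) lowers to $-\infty$ either all the levels less than
$\ell$, or all the levels. This preserves the property.
\qed

Until it leaves an interval $I$, the motion of a particle born in $I$ involves
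only the itineraries inside $I$ of particles born in $I$. The tiles of colour
$\ell$ in $I$ form an interval of $w_\ell$. Denoting by $x_\ell|_I$ the
corresponding restriction, we have therefore
\begin{equation}\label{eq:res}
\<(x_\ell)\>_c\big|_I=\<(x_\ell|_I)\>_{c|_I}.
\end{equation}

Superposition is also associative, in the following sense.

\begin{lemma}\label{lem:assoc}
Let $\varphi$ be a weakly increasing map from the colours to another totally
ordered set. Let $y_j$ be the superposition of the $x_\ell$ with
$\varphi(\ell)=j$, along the restriction of $c$ to the tiles of these colours.
Then
\begin{equation}
\<(x_\ell)\>_c=\<(y_j)\>_{\varphi\circ c}.
\end{equation}
\end{lemma}

\Proof
Let $z$ and $z'$ be the two sides. We prove that $z(p)=z'(p)$, assuming this for
the particles born at later vertices. Let $\ell$ be the colour of $p$, let
$j=\varphi(\ell)$ and $y=y_j$. Call a tile \emph{inner} if its colour is mapped
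to $j$, and \emph{outer} otherwise.

As long as $p$ is active in $z$, it is active in $y$ and in $z'$, and $z(p)$
agrees with $z'(p)$. Indeed, in an outer tile, $z$ and $z'$ apply the same rule
because $\varphi$ is monotone. In an inner tile, $z'$ copies $y$, which applies
the same rule as $z$.

Suppose that $p$ becomes lost in $z$ on a link $e$. It then follows in $z$ the
low path starting with $e$, until it exits or is captured. If $e$ touches an
outer tile, $p$ is lost in $z'$ as well, and does the same. Otherwise, $p$ is
lost in $y$. Then $z'$, which copies $y$, sends it along the same low path as
long as this path stays in inner tiles. If the path enters an outer tile, it
crosses the corresponding gap for the first time, hence by a closed link by
(A3). At this point $p$ becomes lost in $z'$. So the two itineraries still
agree.

Finally, suppose that $p$, active or lost, is captured in $z$ by $q$ at a vertex
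$v$. By the above, either $p$ is also captured by $q$ in $z'$, or $v$ is in an
inner tile, $p$ is active in $z'$, and $p$ is captured by $q$ in $y$. In the
second case, $p$ and $q$ are both active in $z'$ at $v$, with the same colour
$j$ and the same remaining itinerary in $y$, so that they obey the same rules
from $v$ on. In both cases, $z'(p)$ ends with $z'(q)$, which is $z(q)$ by
induction.
\qed

\subsection{Product and coproduct}

Let $\K$ be any field, and let $\H(\A)$ be the graded vector space with basis
$\P_z$, for $z\in L(w)$ and $w\in\A^*$. For $x\in L(u)$ and $y\in L(v)$, set
\begin{equation}\label{eq:prod}
\P_x\P_y=\sum_{\substack{z\in L(uv)\\ z|_u=x,\ z|_v=y}}\P_z\,,
\end{equation}
and for $z\in L(a_1\cdots a_n)$, set
\begin{equation}\label{eq:coprod}
\Delta\P_z=\sum_{c:[n]\to\{1,2\}}\ \sum_{\<x,y\>_c=z}\P_x\otimes\P_y\,.
\end{equation}
For a set $X$ of routings, write $\P_X=\sum_{x\in X}\P_x$.

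\begin{theorem}\label{th:main}
For every alphabet of tiles and every admissible $\Gamma$, Formulas
\eqref{eq:prod} and \eqref{eq:coprod} make $\H(\A)$ a graded connected Hopf
algebra, with nonnegative integer structure constants.

The product $\P_x\P_y$ is the sum of a nonempty interval of the framing lattice
$L(uv)$. For each $c$, the inner sum in \eqref{eq:coprod} is either zero or of
the form $\P_X\otimes\P_Y$, where $X$ and $Y$ are intervals of $L(w_1)$ and
$L(w_2)$.
\end{theorem}

\Proof
The product is associative because restriction is transitive. By
Lemma~\ref{lem:assoc}, both iterated coproducts of $\P_z$ are equal to the sum
of the $\P_{x_1}\otimes\P_{x_2}\otimes\P_{x_3}$ over the solutions of
$\<x_1,x_2,x_3\>_c=z$. The constant colourings give the counit axiom.

The coefficient of $\P_s\otimes\P_t$ in $\Delta(\P_x\P_y)$ is the number of
colourings $c$ of $uv$ such that $\<s,t\>_c$ is defined and restricts to $x$ and
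$y$. By \eqref{eq:res}, this means that
\begin{equation}\label{eq:compat}
\<s|_u,t|_u\>_{c|_u}=x\quad\text{and}\quad\<s|_v,t|_v\>_{c|_v}=y.
\end{equation}
The coefficient of $\P_s\otimes\P_t$ in $\Delta(\P_x)\Delta(\P_y)$ counts the
same colourings. So we have a graded connected bialgebra, hence a Hopf algebra.

The index set of \eqref{eq:prod} contains $\<x,y\>_c$ for $c=1\cdots12\cdots2$.
It is defined by the condition that $z(p)$ begin with $x(p)$ or $y(p)$,
according to where $p$ is born. So it is a cylinder, and Lemma~\ref{lem:cyl}
applies.

Suppose now that $\<x,y\>_c=z$. For each particle $p$, let $\pi_p$ be the
initial segment of $x(p)$ or $y(p)$ which is actually used by (R1). If the
itineraries of $x'$ and $y'$ begin with the same segments, then
$\<x',y'\>_c=z$. If one of them deviates from $\pi_p$ at some vertex, then $p$
reaches this vertex while active, and deviates there from $z(p)$. So the pairs
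giving $z$ form a product of two cylinders.
\qed

\begin{note}
The assertion that the index set of \eqref{eq:prod} is an interval is closely
related to the lattice quotients obtained in \cite{vBC} by cutting edges. For
$\Gamma=\emptyset$, every particle entering a tile of another colour is lost.
The order of the colours is then irrelevant, and $\H(\A)$ is cocommutative.
\end{note}

\section{Freeness and duality}\label{sec:dual}

\subsection{The dual Hopf algebra}

Let $\Q_z$ be the basis dual to $\P_z$. For $x\in L(u)$ and $y\in L(v)$, and for
$z$ on $n$ tiles,
\begin{equation}\label{eq:Q}
\Q_x\Q_y=\sum_c\Q_{\<x,y\>_c}\,,\qquad
\Delta\Q_z=\sum_{i=0}^n\Q_{z|_{[1,i]}}\otimes\Q_{z|_{[i+1,n]}}\,,
\end{equation}
where $c$ runs over the shuffles of $u$, coloured $1$, with $v$, coloured $2$.

\begin{proposition}\label{prop:free}
The algebra $\H(\A)$ is free.
\end{proposition}

\Proof
We follow Ronco's argument for dendriform bialgebras \cite{Ron}. For $y$
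nonempty, let $\Q_x\triangleright\Q_y$ be the part of the product in which the
last tile has colour $2$. If $b$ is primitive, \eqref{eq:res} gives
\begin{equation}
\Delta(a\triangleright b)=(a\triangleright b)\otimes1
+\sum a_{(1)}\otimes(a_{(2)}\triangleright b).
\end{equation}
So $b_1\otimes\dots\otimes b_r\mapsto
(\cdots(b_1\triangleright b_2)\cdots)\triangleright b_r$ is a coalgebra morphism
from the tensor coalgebra on the primitive elements to $\H(\A)^*$. It is
injective, being so on primitive elements.

It is also surjective. Indeed, the last nonzero iterated reduced coproduct of an
element of positive degree is a tensor of primitive elements. Subtracting the
image of this tensor lowers the number of nonzero iterates. Hence $\H(\A)^*$ is
cofree.
\qed

\subsection{Spines and roots}

Call a vertex \emph{branching} if it has at least three edges.

\begin{definition}
A \emph{spine} is a rightward label in $\Gamma$ with the following property. In
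each tile, its two ports are joined by a high path containing at least one
branching vertex. The first branching vertex of this path has a single incoming
edge, and the last one has a single outgoing edge.
\end{definition}

Suppose that there is a spine, and let $w$ be nonempty. These high paths form a
high path $S$ of $G_w$. In any routing $z$, the last edge of $S$ carries a
nonempty word, since the last branching vertex creates a particle which cannot
leave $S$. Let $p$ be the last letter of this word, and define the \emph{root}
of $z$ as the tile in which $p$ is born.

Since $S$ is high, tracing $p$ backwards shows that it is born just below an
edge $e$ of $S$ with $W(e)$ empty, and that it follows $S$ to the end.
Conversely, a particle with these two properties is the last letter.

\begin{lemma}\label{lem:root}
{\rm(i)} If the root of $z$ is in $I$, it is also the root of $z|_I$.

{\rm(ii)} If $y$ is nonempty, the root of $\<x,y\>_c$ is the root of $y$.
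\end{lemma}

\Proof
The two properties of $p$ are preserved by restriction, whence (i).

For (ii), let $z=\<x,y\>_c$, and let $p$ and $e$ be those of $y$. In $z$, the
particle $p$ follows $S$ in the tiles of colour $2$, and rises along $S$ in
those of colour $1$. It remains to see that $e$ is empty in $z$.

The head of $e$ has several incoming edges, so it is not the first branching
vertex of $S$ in its tile. Let $v$ be the previous one. If $v$ had a single
outgoing edge, it would create a particle and send it on $e$, which is empty in
$y$. So $v$ has several outgoing edges, and the sinking particles which are not
captured at $v$ leave $S$ there. No particle rises in a tile of colour $2$.
Therefore, the leader of a particle lying on $e$ in $z$ would be an active
particle of colour $2$, lying on $e$ in $y$. There is no such particle.
\qed

\subsection{Bidendriform structure}

A \emph{bidendriform bialgebra} \cite{Foi} is the augmentation ideal of a
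bialgebra, whose product and reduced coproduct split as ${\prec}+{\succ}$ and
$\Delta_\prec+\Delta_\succ$, subject to three groups of axioms. The first group
is
\begin{equation}\label{eq:dend}
(a\prec b)\prec d=a\prec(bd),\quad (a\succ b)\prec d=a\succ(b\prec d),\quad
(ab)\succ d=a\succ(b\succ d).
\end{equation}
The second one consists of the transposed relations for $\Delta_\prec$ and
$\Delta_\succ$. For the third one, set
$\Delta^+_\prec(b)=b\otimes1+\Delta_\prec(b)$ and
$\Delta^+_\succ(b)=1\otimes b+\Delta_\succ(b)$. It states that for
$\alpha,\beta\in\{\prec,\succ\}$,
\begin{equation}\label{eq:bidend}
\Delta_\beta(a\mathbin\alpha b)
=\sum a_{(1)}b_{(1)}\otimes(a_{(2)}\mathbin\alpha b_{(2)}).
\end{equation}
Here the sum is over the terms of $\Delta(a)$ and $\Delta_\beta^+(b)$ for which
both tensor factors on the right have positive degree, with the conventions
$a\prec1=a=1\succ a$ and $1\prec a=0=a\succ1$.

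Foissy \cite{Foi} has proved that, over any field, a graded connected
bidendriform bialgebra is isomorphic to the Hopf algebra of planar forests
decorated by a graded set $D$. This Hopf algebra is free, cofree and self-dual,
and its Hilbert series $R$ satisfies $R=1+D(t)R^2$.

\begin{theorem}\label{th:spine}
If there is a spine, then $\H(\A)$ is bidendriform. Over every field, it is
cofree and self-dual, and it is isomorphic to the Hopf algebra of planar forests
decorated by a set with generating series $(R-1)/R^2$, where $R$ is its Hilbert
series.
\end{theorem}

\Proof
Split \eqref{eq:prod} into $\prec$ and $\succ$ according to whether the root of
$z$ is in $u$ or in $v$. Split the reduced coproduct into $\Delta_\prec$ and
$\Delta_\succ$ according to whether the last tile has colour $1$ or $2$.

By Lemma~\ref{lem:root}(i), the two sides of the relations \eqref{eq:dend} are
the parts of a triple product in which the root is respectively in the first,
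second and third factor. Similarly, the transposed relations sort the colourings
with three colours by the colour of the last tile.

Take $a=\P_x$ and $b=\P_y$ in \eqref{eq:bidend}, with $s$ and $t$ nonempty. On
the left, the coefficient of $\P_s\otimes\P_t$ counts the colourings satisfying
\eqref{eq:compat} in which the last tile has the colour prescribed by $\beta$,
and the root of $\<s,t\>_c$ is on the side prescribed by $\alpha$. On the right,
it counts the same colourings, the last condition being imposed on the root of
$t$. These numbers agree by Lemma~\ref{lem:root}(ii).
\qed

\subsection{The converse in width one}

Let $\A$ consist of one tile $a$ of width one. No particle is ever lost, so that
the construction is symmetric: reversing all the framings reverses the lattices
and flips the coproduct. We can thus speak of \emph{high} and \emph{low} spines.
Theorem~\ref{th:spine} gives cofreeness and self-duality for both, since the
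antipode identifies $\H^{\rm cop}$ with $\H^{\rm op}$.

\begin{theorem}\label{th:iff}
For a tile $a$ of width one, the following are equivalent.
\begin{itemize}
\item[(i)] The tile has a spine, high or low.
\item[(ii)] $\H(a)$ is self-dual over every field.
\item[(iii)] $\H(a)$ is cofree over ${\mathbb F}_2$.
\end{itemize}
\end{theorem}

\Proof
We know that (i) implies (ii), and (ii) implies (iii) by
Proposition~\ref{prop:free}. Suppose that there is no spine. We show that the
algebra $\H(a)^*$ is not free over ${\mathbb F}_2$. For $x\in L(a)$, set
$x^+=\<x,x\>_{12}$ and $x^-=\<x,x\>_{21}$, so that $\Q_x^2=\Q_{x^+}+\Q_{x^-}$.

Assume first that the ports are joined neither by a low nor by a high path. A
particle entering a tile of another colour cannot reach the next tile without
being captured. Therefore, for a permutation $\sigma$, the routing
$[\sigma]=\<x,x,x\>_\sigma$ depends only on the descents of $\sigma$. By
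Lemma~\ref{lem:assoc},
\begin{equation}
\Q_x\Q_{x^+}=\Q_{[123]}+\Q_{[213]}+\Q_{[231]}
=\Q_{[123]}+\Q_{[312]}+\Q_{[132]}=\Q_{x^+}\Q_x.
\end{equation}
In a free algebra, an element of degree $2$ commuting with a nonzero element of
degree $1$ is a multiple of its square. But over ${\mathbb F}_2$, the square
$\Q_x^2$ is either zero or the sum of two distinct basis elements. So $\H(a)^*$
is not free.

Otherwise, we may assume by symmetry that a high path $S$ joins the ports. As it
is not a spine, one of three cases occurs.
\begin{itemize}
\item The path $S$ has no branching vertex. Then sinking and rising particles
both follow $S$, and we take any $x$.
\item The first branching vertex of $S$ has several incoming edges. Let $x$ send
all particles on the highest edges. A sinking particle is captured at this
vertex by a particle which follows $S$. So it has the same itinerary as a rising
one.
\item The last branching vertex of $S$ has several outgoing edges. Let $x$ send
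all particles on the lowest edges. Then none of them reaches the right port.
\end{itemize}
In each case $x^+=x^-$, so that $\Q_x^2=0$ over ${\mathbb F}_2$.
\qed

\begin{note}\label{note:char}
The first argument is valid in any characteristic as soon as $x^+\ne x^-$ for
some $x$.
\end{note}

\section{Trees, paths and tableaux}\label{sec:ex}

\subsection{Arbitrary paths}

For $\nu$ nonempty, the graph $G_\nu$ of Section~\ref{sec:nu} is a tile of width
one, and chaining $G_\nu$ with $G_{\nu'}$ gives $G_{\nu\nu'}$. Its line is a
high path, and no low path joins its ports. The line is a spine iff the first
step is $N$ and the last one is $E$. With Proposition~\ref{prop:nu}, the
previous theorems specialize as follows.

\begin{theorem}\label{th:nu}
For every nonempty lattice path $\nu$, the space
\begin{equation}
\H(\nu)=\bigoplus_{n\ge0}\K\,\Tam(\nu^n)
\end{equation}
is a graded connected Hopf algebra, free as an algebra. The product of two basis
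elements is the sum of an interval. The coproduct of a basis element of degree
$n$ is a sum, over certain subsets of $[n]$, of tensor products of sums of
intervals. This Hopf algebra is cofree and self-dual over every field if and
only if $\nu$ begins with $N$ and ends with $E$.
\end{theorem}

The lowest path above the diagonal of a rectangle with coprime sides has this
form, and its powers are the lowest paths of the dilated rectangles. Hence:

\begin{corollary}
For any coprime positive integers $a$ and $b$, there is a free, cofree and
self-dual Hopf algebra with basis the $(an,bn)$-Dyck paths, $n\ge0$, whose
product and coproduct are given by intervals of the rational Tamari lattices.
\qed
\end{corollary}

\begin{example}
In slope $2/3$, we have $\nu=NENEE$, and $\Tam(\nu)$ consists of $x=NENEE$ and
$y=NNEEE$. The products $\P_x\P_x$, $\P_x\P_y$, $\P_y\P_x$ and $\P_y\P_y$ cut
the $23$ elements of $\Tam(\nu^2)$ into intervals of sizes $6$, $3$, $10$ and
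$4$. With $z_j=NENE^jNNE^{5-j}$, we have
\begin{equation}
\P_x\P_y=\P_{z_0}+\P_{z_1}+\P_{z_2}.
\end{equation}
The reduced coproducts of these three terms are $\P_y\otimes\P_x$, $0$ and
$\P_x\otimes\P_y$.
\end{example}

\begin{note}
The condition on $\nu$ cannot be removed by choosing another coproduct. For
$\nu=EN$, the first dimensions are $1,2,5$. A cofree coalgebra with these
dimensions has a one-dimensional space of primitive elements in degree $2$. But
if the algebra is free over ${\mathbb F}_2$, a basis $g,h$ in degree $1$ yields
three independent primitive elements $g^2$, $h^2$ and $gh+hg$.
\end{note}

All the $\nu$-Tamari lattices can also be put together. Take as alphabet the
paths $N^iE^j$ with $i,j\ge1$, graded by their length. It has a spine, each path
$N\nu E$ factors uniquely over it, and $\Tam(N\nu E)$ is isomorphic to
$\Tam(\nu)$. So $\K\oplus\bigoplus_\nu\K\,\Tam(\nu)$ is a self-dual Hopf algebra.

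\subsection{The Hopf algebra of $(m+1)$-ary trees}

An $m$-permutation is a word in which each of the letters $1,\dots,n$ occurs $m$
times. In the Hopf algebra $\mFQSym$ of \cite{NT}, the $\F_\alpha$ multiply by
shifted shuffle. The coproduct of $\F_\alpha$ is the sum of the
$\F_{\pack(\beta)}\otimes\F_{\pack(\gamma)}$ over the factorizations
$\alpha=\beta\gamma$ into words with no common letter, where $\pack$ relabels
the letters increasingly by $1,2,\dots$ The subalgebra $\mPBT$ is spanned by the
sums of the sylvester classes, which are counted by the Fuss-Catalan numbers.

Let $\nu=N^mE$, so that $\Tam(\nu^n)$ is the $m$-Tamari lattice up to reversal
\cite{PRV}. With an $m$-permutation $\alpha$, associate a routing $\rho(\alpha)$
as follows. The particle of the $i$th tile is popped by the $h$th $N$ of the
$j$th tile, where $(j,h)$ is the lexicographically least pair such that $j>i$
and the $h$th occurrence of $j$ is to the right of the last $i$. If there is no
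such pair, the particle stays to the end. This is a routing, because the
particles in the stack are always ordered as their last occurrences in $\alpha$.

\begin{proposition}
The map $\P_z\mapsto\sum_{\rho(\alpha)=z}\F_\alpha$ is an isomorphism of Hopf
algebras from $\H(N^mE)$ to $\mPBT$, which matches the two bases.
\end{proposition}

\Proof
Two $m$-permutations are sylvester congruent iff their standardizations have the
same binary search tree, the letters being inserted from right to left
\cite{HNT}. For a permutation, this tree is equivalent to the function sending
each value to the least greater value on its right, since this function gives
the sizes of the right subtrees. In our case, it sends each occurrence of $i$ to
the next one, and its value on the last occurrence is recorded by
$\rho(\alpha)$. So the fibres of $\rho$ are the sylvester classes, and $\rho$ is
onto by counting.

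The map $\rho$ commutes with restriction to intervals of letters, so that the
products agree. Let $\alpha=\beta\gamma$ with no common letter, and let $c$ give
the colour $1$ to the letters of $\beta$ and the colour $2$ to those of
$\gamma$. A particle of colour $1$ is popped as soon as it enters a tile of
colour $2$, and a particle of colour $2$ crosses the tiles of colour $1$. Thus
\begin{equation}
\rho(\alpha)=\<\rho(\pack(\beta)),\rho(\pack(\gamma))\>_c\,,
\end{equation}
and the coproducts agree.
\qed

\subsection{Rectangular tableaux}

Let $r\ge1$. Consider the tile $a$ made of $r$ rows, each of which is a copy of
$G_{NE}$, the ports of row $i$ having the rightward label $i$. For $i<r$, we add
a leftward label $i'$. Its left port is the added edge of the vertex $N$ of row
$i$, and its right port is the added edge of the vertex $E$ of row $i+1$. The
graphs $G_{a^n}$ are acyclic, since each edge goes to the right in a row or down
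to the next row.

The vertices $N$ of the first tile and the vertices $E$ of the last tile offer
no choice to a routing, and can be removed. Contracting the rightward links then
leaves a grid of $r\times(n-1)$ vertices, in which the vertical edges are lower
than the horizontal ones at both ends. The cliques are the non-kissing families
of paths of \cite{McC}. Hence, up to reversal, $L(a^n)$ is the Grassmann-Tamari
lattice on the $(r+1)$-subsets of $[r+1+n]$ \cite{SSW,McC,vBC}. Its elements are
equinumerous with the standard tableaux of rectangular shape $(r+1)\times n$.

The set $\Gamma$ of all rightward labels is admissible. A high path starting
with an open link stays in its row. A low path starting with an open link leaves
the row at the next vertex, by a closed link or a dangling edge. A low path
starting with a closed link goes down a column of the grid, and never meets
another gap. Moreover, each row is a spine.

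\begin{theorem}
For each $r\ge1$, the Grassmann-Tamari lattices of the rectangles
$(r+1)\times n$, $n\ge0$, index the basis of a Hopf algebra whose product and
coproduct are given by intervals. It is free, cofree and self-dual over every
field. For $r=1$, it is the Loday-Ronco algebra.
\qed
\end{theorem}

\subsection{Other tiles}

Take a first vertex with the left port as only incoming edge and $m+1$ outgoing
edges, and a second vertex with the right port as only outgoing edge. If the
$m+1$ edges all enter the second vertex, in the same order, a routing is
determined by its last word, which is an arbitrary $m$-permutation.
Superposition is concatenation, and we recover $\mFQSym$. If only the two
extreme edges enter the second vertex, the lattices are the $s$-weak orders for
$s=(m,\dots,m)$ \cite{GMPTY}. Both tiles have spines.

If the added edges of the vertices $E$ of $G_\nu$ are made higher than the line,
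the stack becomes a queue, and the lattice is that of the paths above $\nu$
ordered by inclusion \cite{BGMY}. For $\nu=NE$, we get a Hopf algebra on the
Dyck lattices with the same dimensions as the Loday-Ronco algebra. By
Note~\ref{note:char}, it is not cofree over any field.

\section{Conclusions and perspectives}

\subsection{Necessity of the spine}

Theorem~\ref{th:main} holds for all tiles, but we have proved the converse of
Theorem~\ref{th:spine} only for one tile of width one. The general case is open.
So is the question of cofreeness in characteristic $0$ alone, when a low or high
path joins the ports without being a spine, as for $\nu=EN$.

\subsection{Pairings}

The isomorphisms between $\H(\A)$ and its dual come from a structure theorem. We
do not have an explicit pairing in terms of routings.

\section{Appendix: Tables}

The table gives, in degrees $1$ to $4$, the dimensions of some of the self-dual
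Hopf algebras, and the numbers of decorations in Theorem~\ref{th:spine}.
\[
\begin{array}{|l||r|r|r|r||r|r|r|r|}
\hline
 & \multicolumn{4}{c||}{\text{dimensions}}
 & \multicolumn{4}{c|}{\text{decorations}}\\
\hline
\text{ternary trees} & 1&3&12&55 & 1&1&3&12\\
\hline
\text{paths of slope }2/3 & 2&23&377&7229 & 2&15&217&3919\\
\hline
\text{tableaux with 3 rows} & 1&5&42&462 & 1&3&25&285\\
\hline
\text{tableaux with 4 rows} & 1&14&462&24024 & 1&12&409&21906\\
\hline
\end{array}
\]

\end{document}
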